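\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{claim}[theo]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theo]{Definition}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\agr}{\mathrm{agr}}

\title{Isomorphism Testing for Graphs at Large Edit Distance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the problem $\epsilon$-GI one is given two graphs on $n$ vertices that are either isomorphic or at edit distance at least $\epsilon n^2$, and has to tell which is the case. The fastest general method known is the Weisfeiler--Leman (WL) algorithm. Our first result determines how far this method reaches.
\begin{itemize}
\item For $k\le n^{1-\gamma}$, where $\gamma>0$ is fixed, the largest edit distance between two $n$-vertex graphs that the $k$-dimensional WL algorithm fails to distinguish is
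$$(1+o(1))\,\frac{n^2}{4}\,\min\Big\{1,\frac{\log_2(n/k)}{k}\Big\}.$$
\end{itemize}
This settles the recently posed problem of finding this distance for $k=\lfloor c\ln n\rfloor$, and reveals a phase transition at $k=\log_2 n$.

Dahan, Grohe, Neuen and Novotn\'y asked if some other method solves $\epsilon$-GI in polynomial time for every fixed $\epsilon$. Our second result gives a conditional answer for each value of $\epsilon$.
\begin{enumerate}
\item[(1)] If $\epsilon\ge 1/4$, it suffices to count edges.
\item[(2)] If $\epsilon<1/4$, then isomorphism of finite rings given by their tables reduces to $\epsilon$-GI in randomized polynomial time. Hence so does isomorphism of $p$-groups of class two for odd $p$, which is widely regarded as the bottleneck of the group isomorphism problem.
\end{enumerate}
The last step of the reduction in (2) adapts an idea of Alon, Shapira and Sudakov: blow up a hard instance, combine it with a random-like graph, and analyze the result through a random transversal.
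\end{abstract}

\section{Introduction}

\subsection{Definitions, background and motivation}

This paper asks how much easier graph isomorphism becomes when non-isomorphic inputs are promised to be far apart. Let $G$ and $H$ be graphs on $n$ vertices. A pair $\{u,v\}$ of vertices of $G$ is \emph{mismatched} by a bijection $\pi:V(G)\to V(H)$ if exactly one of $uv$ and $\pi(u)\pi(v)$ is an edge. The \emph{edit distance} $\Delta(G,H)$ is the smallest number of mismatched pairs over all bijections.

\begin{definition}[$\epsilon$-GI]
Given $n$-vertex graphs $G,H$ that are either isomorphic or satisfy $\Delta(G,H)\ge\epsilon n^2$, decide whether they are isomorphic.
\end{definition}

Arora, Frieze and Kaplan \cite{AFK} approximate $\Delta(G,H)$ within $\epsilon n^2$ in time $n^{O(\epsilon^{-2}\log n)}$. For fixed $\epsilon$ this solves $\epsilon$-GI faster than Babai's algorithm \cite{B16} solves the unrestricted problem. Dahan, Grohe, Neuen and Novotn\'y \cite{DGNN} improved the time for $\epsilon$-GI to $n^{O(\epsilon^{-1}\log n)}$ by showing that the Weisfeiler--Leman algorithm of dimension $O(\epsilon^{-1}\log n)$ solves it. The $k$-dimensional version of this algorithm, denoted $k$-WL, repeatedly refines a coloring of the $k$-tuples of vertices and takes time $n^{O(k)}$. We write $G\equiv_k H$ if it does not distinguish $G$ from $H$. Section \ref{sec:tools} contains all the facts about it that we use.

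\begin{definition}[$D_k(n)$]
Let $D_k(n)$ be the maximum of $\Delta(G,H)$ over all $n$-vertex graphs $G,H$ with $G\equiv_k H$.
\end{definition}

Thus $k$-WL solves $\epsilon$-GI on $n$ vertices precisely when $D_k(n)<\epsilon n^2$. Two questions arise. What is $D_k(n)$? And can a different algorithm solve $\epsilon$-GI in polynomial time? We solve the first and give a conditional answer to the second. Throughout, $\log$ denotes the logarithm to base $2$.

\subsection{The exact reach of the Weisfeiler--Leman algorithm}

It was shown in \cite{DGNN} that $k$-WL can fail at distance $\Omega(n^2/k)$, while $D_k(n)=O(n^2\log n/k)$. The recent paper \cite{ED} shows that for each fixed $0<\epsilon<1/4$ the dimension needed for $\epsilon$-GI has order $\log n$, and it also treats dimensions $k=o(\log n)$. It closes by asking for the optimal dependence on $\epsilon$, especially as $\epsilon$ tends to $0$ or to $1/4$. More generally, it asks for the largest normalized edit distance within a $\lfloor c\ln n\rfloor$-WL class, for fixed $c>0$. Our first theorem answers these questions, in a much wider range of dimensions.

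\begin{theo}\label{t1}
For all $n$ and $k$ we have $D_k(n)\le \frac{n^2\log n}{4k}$. For every fixed $0<\gamma<1$, uniformly in $1\le k\le n^{1-\gamma}$,
$$D_k(n)=(1+o(1))\,\frac{n^2}{4}\,\min\Big\{1,\frac{\log(n/k)}{k}\Big\}.$$
\end{theo}

Substituting $k=\Theta(\log n)$ gives the following.

\begin{coro}\label{c1}
For every fixed $c>0$,
$$\lim_{n\to\infty}\frac{D_{\lfloor c\ln n\rfloor}(n)}{n^2}=\min\Big\{\frac14,\ \frac{1}{4c\ln 2}\Big\}.$$
For every fixed $0<\epsilon<1/4$, the least $k$ for which $k$-WL solves $\epsilon$-GI on $n$ vertices is $(1+o(1))\frac{\log n}{4\epsilon}$.
\end{coro}

Any two graphs with the same number of edges are at distance less than $n^2/4$. So up to dimension $\log n$, the worst-case guarantee of the WL algorithm is asymptotically no better than that of counting edges. In particular, the constant in front of $\log n$ tends to $1$, and not to $0$, as $\epsilon$ tends to $1/4$.

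\subsection{On the possibility of polynomial time algorithms}

The examples behind Theorem \ref{t1} come from linear equations, so they give no evidence against algebraic algorithms. Whether $\epsilon$-GI is solvable in polynomial time for every fixed $\epsilon>0$ is posed as an open problem in \cite{DGNN}, and again in \cite{ED}. We show that a positive answer, even for a single nontrivial $\epsilon$, would solve another long-standing problem.

By a \emph{ring} we mean a finite abelian group with a product that is additive in each argument. The product need not be associative. \emph{Ring Isomorphism} is the problem of deciding if two rings, given by their addition and multiplication tables, are isomorphic.

\begin{theo}\label{t2}
Fix $\epsilon>0$.
\begin{enumerate}
\item If $\epsilon\ge1/4$, then $\epsilon$-GI is solved by comparing the numbers of edges.
\item If $\epsilon<1/4$, there is a randomized polynomial time algorithm that turns two rings into two graphs with the same number $n$ of vertices, as follows. If the rings are isomorphic, the graphs are always isomorphic. If not, then with probability at least $9/10$ the graphs are at edit distance at least $\epsilon n^2$.
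\end{enumerate}
\end{theo}

\begin{coro}\label{c2}
Suppose that $\epsilon$-GI has a polynomial time algorithm for some $\epsilon<1/4$. Then isomorphism of groups of odd order and nilpotency class two, given by their Cayley tables, can be decided in randomized polynomial time. Moreover, isomorphism of $d$-dimensional algebras over a prime field $\F_p$ can be decided in randomized time $p^{O(d)}$.
\end{coro}

We know of no algorithm achieving either conclusion. We stress that this is a reduction and not an unconditional lower bound. An unconditional negative answer to the question of \cite{DGNN} would show that graph isomorphism is not in $P$.

\subsection{Related work}

\subsubsection{Additive approximation of edit distances}
Alon, Shapira and Sudakov \cite{ASS} studied the edit distance from a graph to a monotone property. Their algorithm refines a partition until the weighted graph of densities determines this distance. Their hardness proof superimposes a blow-up of a hard instance and a pseudo-random graph, and bounds the cost of editing a blow-up by sampling one vertex from each class. We carry the second idea over to the distance between two graphs in Lemma \ref{mask}, and its sampling step also appears in Lemma \ref{far}. The first resembles the refinement in Lemmas \ref{quot} and \ref{refine}.

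\subsubsection{Lower bounds from linear equations}
The idea of encoding a linear system and its homogeneous version as two graphs is due to Cai, F\"urer and Immerman \cite{CFI}. O'Donnell, Wright, Wu and Zhou \cite{OWWZ} and Snook, Schoenebeck and Codenotti \cite{SSC} extended it to the Lasserre hierarchy. The former also obtained a constant gap for sparse graphs, using random structure to remove vertex colors. Deducing local consistency from the absence of medium-sized sets of equations with a small boundary is a standard method \cite{BW,AD}. Our version measures only the part of such a set that lies outside the pebbled blocks, and this is what gives the sharp constant.

\subsubsection{Individualization and entropy}
Individualizing a few vertices in order to separate the others goes back at least to Babai \cite{B81}, and underlies the upper bound of \cite{DGNN}. Conditioning until an entropy stops decreasing is the method of correlation rounding \cite{BRS,RT}. We apply it to equitable partitions, where it loses no constant factor.

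\subsubsection{Group isomorphism and linearity testing}
Groups of order $N$ can be tested for isomorphism in time $N^{O(\log N)}$. The $p$-groups of class two and exponent $p$ are widely viewed as the main obstacle to a polynomial bound; see \cite{GQ} for their relation to tensors and algebras. For these groups Sun \cite{Sun} obtained time $N^{O((\log N)^{5/6})}$, and Ivanyos, Mendes, Qiao, Sun and Zhang \cite{IMQSZ} obtained $N^{\tilde O((\log N)^{1/2})}$. Our reduction uses the linearity test of Blum, Luby and Rubinfeld \cite{BLR}, together with an argument in the style of list decoding.

\subsection{Organization}

Section \ref{sec:tools} collects the known results that we need. Section \ref{sec:over1} explains the proof of Theorem \ref{t1} and states five lemmas. They are proved in Section \ref{sec:lemmas} and combined in Section \ref{sec:t1}. Sections \ref{sec:over2}, \ref{sec:rings} and \ref{sec:t2} prove Theorem \ref{t2}, and do not depend on the three sections before them. Section \ref{sec:end} lists some open problems.

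\section{Pebble Games, Equitable Partitions and Other Tools}\label{sec:tools}

The \emph{bijective $K$-pebble game} on two graphs $G,H$ of the same order is played with $K$ pairs of pebbles, initially off the board. In each round Spoiler picks up a pair, Duplicator names a bijection $\pi:V(G)\to V(H)$, and Spoiler puts the pair on $v$ and $\pi(v)$ for a vertex $v$ of his choice. Duplicator wins if after every round the pebbles define an isomorphism between the subgraphs that they induce.

\begin{lemma}[\cite{CFI,He}]\label{game}
$G\equiv_k H$ if and only if Duplicator wins the bijective $(k+1)$-pebble game on $G,H$.
\end{lemma}

For vertex sets $C,C'$, possibly equal, let $d(C,C')$ be the fraction of the ordered pairs in $C\times C'$ that are adjacent. A partition of $V(G)$ is \emph{equitable} if, for all classes $C,C'$, every vertex of $C'$ has exactly $d(C,C')|C|$ neighbors in $C$. Every partition has a unique coarsest equitable refinement.

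\begin{lemma}[\cite{IL}]\label{cr}
Suppose that Duplicator wins the bijective $2$-pebble game on two vertex-colored graphs, where the pebbles must also respect colors. Then the classes of the coarsest equitable refinements of the two colorings can be matched so that all sizes and all densities agree.
\end{lemma}

For a tuple $s$ of vertices, possibly empty or with repetitions, let $\cP_s$ be the coarsest equitable partition in which every entry of $s$ forms a class by itself. Note that $\cP_{s,v}$ refines $\cP_s$, and that each of its classes lies inside the neighborhood $N(v)$ or is disjoint from it.

Let $h$ be the binary entropy function. We need the inequality
\begin{equation}\label{ent}
h(d)\ge 4d(1-d).
\end{equation}
To see it, put $y=1-2d$. Then $1-h(d)=\sum_{j\ge1}\frac{y^{2j}}{2j(2j-1)\ln2}$. The coefficients are positive and sum to $1$, so the series is at most $y^2$.

Besides the Chernoff and Hoeffding bounds, we use the following two results.

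\begin{lemma}[\cite{McD}]\label{mcd}
Let $Y$ be a function of $M$ independent random variables, such that changing one of them changes $Y$ by at most $c$. Then $\Pr[Y<\mathbb{E}Y-z]\le\exp(-2z^2/(Mc^2))$ for all $z>0$.
\end{lemma}

\begin{lemma}[\cite{BLR}; see {\cite[Chapter 2]{Go}}]\label{blr}
Let $g_0$ be a map between finite abelian groups with $\Pr_{x,y}[g_0(x)+g_0(y)\ne g_0(x+y)]\le\beta<1/6$. Then some homomorphism differs from $g_0$ on at most a $2\beta$ fraction of the points.
\end{lemma}

\section{Overview of the Proof of Theorem \ref{t1}}\label{sec:over1}

We begin with the upper bound. If $G\equiv_k H$, the two graphs have partitions with the same weighted graph of densities. A random bijection that respects these partitions makes errors only between classes whose density is neither $0$ nor $1$. The next quantity measures the damage.

\begin{definition}[$q(\cP)$]
For a partition $\cP$ of an $n$-vertex graph, let
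$$q(\cP)=\sum_{C,C'\in\cP}\frac{|C||C'|}{n^2}\cdot4d(C,C')\big(1-d(C,C')\big),$$
where the sum is over ordered pairs. Note that $q(\cP)\le1$.
\end{definition}

\begin{lemma}\label{quot}
If $G\equiv_k H$, then $\Delta(G,H)\le\frac{n^2}{4}q(\cP_s)$ for every tuple $s$ of at most $k-1$ vertices of $G$.
\end{lemma}

Individualizing one more vertex reveals, on average, at least $q(\cP_s)$ bits about a random vertex. There are only $\log n$ bits to reveal, so $q$ must become small. Large classes can be split more cheaply, and this replaces $\log n$ by $\log(n/k)$.

\begin{lemma}\label{refine}
Let $G$ have $n$ vertices, and let $q_k$ be the minimum of $q(\cP_s)$ over all tuples $s$ of length at most $k-1$. Then $q_k\le(\log n)/k$. If $n\ge2^{16}$ and $k\le n$, then also
$$q_k\le\frac{\log(n/k)+2\log\log n+4\log n/\log\log n}{k(1-1/\log n)}.$$
\end{lemma}

This argument dictates the shape of an extremal example. Inequality (\ref{ent}) is tight at the densities $0$, $1/2$ and $1$. So there should be classes of size about $n/k$, a $p$ fraction of the pairs of classes should have density $1/2$, and each such pair should reveal exactly one bit. This leads to the following construction.

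\begin{definition}[System]
A \emph{system of dimension $t$} is a graph $\Gamma$ on $X=\{1,\dots,m\}$, together with a vector $\lambda_{xy}\in\F_2^t$ for each ordered pair $(x,y)$ of adjacent vertices. Given $n\ge m2^t$ and $b\in\F_2^{E(\Gamma)}$, the graph $G_b$ has vertex set $X\times\F_2^t$, together with $n-m2^t$ additional isolated vertices. The vertices $(x,i)$ and $(y,j)$ are adjacent if and only if
$$xy\in E(\Gamma)\quad\mbox{and}\quad\lambda_{xy}\cdot i+\lambda_{yx}\cdot j=b_{xy}.$$
The sets $\{x\}\times\F_2^t$ are called \emph{blocks}.
\end{definition}

We compare $G_0$ with $G_b$. If $\Gamma$ has average degree much larger than $\log n$, a random $b$ makes these graphs far apart.

\begin{lemma}\label{far}
For every system with $e\ge1$ edges there is a $b$ with
$$\Delta(G_0,G_b)\ge4^t\big(e/2-\sqrt{2em\ln n}\big).$$
\end{lemma}

The main task is to fool $k$-WL when $\Gamma$ has density $p\approx t/k$. Here Spoiler can pebble many more than $t$ neighbors of one block, and over $\F_2$ even fewer than $t$ of the vectors at a block may be dependent. Duplicator must therefore respect some consequences of the equations, and we have to keep these consequences under control.

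For $F\subseteq E(\Gamma)$, let $V(F)$ be the set of endpoints of the edges in $F$, and put
$$\lambda_F(x)=\sum_{y:\,xy\in F}\lambda_{xy},\qquad\partial F=\{x:\lambda_F(x)\ne0\}.$$
We identify edge sets with vectors over $\F_2$, so that $\lambda_F(x)$ is linear in $F$.

\begin{definition}[Tame system]
Let $K,w\ge1$ be integers. A system is \emph{$(K,w)$-tame} if
\begin{enumerate}
\item[(a)] there are no $S\subseteq X$ and $F\subseteq E(\Gamma)$ with $|S|\le K$, $\partial F\subseteq S$ and $w<|V(F)\setminus S|\le2w$;
\item[(b)] there is no nonempty $F$ with $\partial F=\emptyset$ and $|V(F)|\le w$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{equiv}
If a system is $(k+1,w)$-tame, then $G_0\equiv_kG_b$ for every $b$.
\end{lemma}

Tame systems exist almost up to the density $t/K$.

\begin{lemma}[The Key Lemma]\label{key}
Fix $0<\delta<1/10$ and $\gamma>0$, and let $n$ be large. Let $t,K,m$ be integers with
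$$\tfrac{\gamma}{2}\log n\le t\le\log n\le K,\qquad K\log n-1\le m\le2K\log n,\qquad m\le n.$$
Put $p=(1-4\delta)t/K$ and $w=\lfloor\delta K/2\rfloor$. Then there is a $(K,w)$-tame system of dimension $t$ on $m$ vertices with $(1-o(1))pm^2/2$ edges.
\end{lemma}

\section{Proofs of the Lemmas of Section \ref{sec:over1}}\label{sec:lemmas}

\begin{proof}[Proof of Lemma \ref{quot}]
In the game of Lemma \ref{game}, let Spoiler pebble $s$, and let $s'$ be Duplicator's answer. Two pairs of pebbles remain free. Color each vertex by the set of positions in which it occurs in $s$, or in $s'$. By Lemma \ref{cr}, the classes of $\cP_s$ and $\cP_{s'}$ can be matched with equal sizes and densities. In particular, $G$ and $H$ have equally many edges.

Map each class to its partner by an independent uniformly random bijection. An edge between distinct classes of density $d$ goes to a non-edge with probability $1-d$. An edge inside a class $C$ with $d(C,C)=d$ goes to a non-edge with probability $1-d|C|/(|C|-1)\le1-d$. So the expected number of edges sent to non-edges is at most $n^2q(\cP_s)/8$. Equally many non-edges are sent to edges, and the lemma follows.
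\end{proof}

\begin{proof}[Proof of Lemma \ref{refine}]
For a non-decreasing function $f$, put $\Phi_f(\cP)=\frac1n\sum_{C\in\cP}|C|f(|C|)$. Refining a partition does not increase $\Phi_f$. Appending $v$ to $s$ has at least the effect of cutting every class $C$ of $\cP_s$ into $C\cap N(v)$ and $C\setminus N(v)$. If $v$ lies in the class $C'$, then by equitability this cut has proportions $d$ and $1-d$, where $d=d(C,C')$.

First take $f=\log$. By (\ref{ent}), the cut of $C$ lowers $\Phi_f$ by
\begin{equation}\label{drop}
\frac{|C|}{n}h(d)\ge\frac{|C|}{n}\cdot4d(1-d).
\end{equation}
Summing over $C$ and averaging over $v$, we find a vertex whose addition lowers $\Phi_f$ by at least $q(\cP_s)$. Do this $k$ times, starting with the empty tuple. Since $0\le\Phi_f\le\log n$, we obtain $kq_k\le\log n$.

For the second bound, put $\ell=\log n$, $B=n\ell^2/k$ and $\kappa=4/\log\ell\le1$, and take
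$$f(x)=\kappa\log x+(1-\kappa)\log\min\{x,B\}.$$
Then $0\le\Phi_f\le\log B+\kappa\log n$. Call a class \emph{large} if it has more than $B$ vertices. We again make $k$ steps, now of two kinds.

If some vertex $v$ cuts a large class with $1/\ell\le d\le1-1/\ell$, we append $v$. To count these steps, put $a=B/\ell$ and $\Psi(\cP)=\sum_C\max\{|C|-a,0\}$. This quantity lies in $[0,n]$ and does not increase under refinement. Both parts of the cut have size at least $a$, so the step lowers $\Psi$ by at least $a$. Hence there are at most $n/a=k/\ell$ such steps.

Otherwise, every cut of a large class has $\min\{d,1-d\}<1/\ell$, and so $h(d)\ge d(1-d)\log\ell$. Such a cut lowers $\Phi_f$ by at least $\kappa h(d)|C|/n\ge4d(1-d)|C|/n$. For the other classes (\ref{drop}) applies as before. So we can append a vertex that lowers $\Phi_f$ by at least $q(\cP_s)\ge q_k$.

Altogether $k(1-1/\ell)q_k\le\log B+\kappa\log n$, which is the required bound.
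\end{proof}

\begin{proof}[Proof of Lemma \ref{far}]
Choose $b$ uniformly at random. Fix one vertex $v_x$ in each block $x$ of $G_b$, and arbitrary vertices $u_x$ of $G_0$, for $x\in X$. Call an edge $xy$ of $\Gamma$ \emph{violated} if exactly one of $u_xu_y\in E(G_0)$ and $v_xv_y\in E(G_b)$ holds. The first statement does not depend on $b$, and the second holds for exactly one value of $b_{xy}$. So the number of violated edges is binomial with parameters $e$ and $1/2$.

Put $z=\sqrt{2em\ln n}$. By Hoeffding's inequality, fewer than $e/2-z$ edges are violated with probability at most $n^{-4m}$. There are at most $n^{2m}$ choices of the vertices. We may therefore fix $b$ so that every choice violates at least $e/2-z$ edges.

Now let $\pi:V(G_0)\to V(G_b)$ be a bijection. Pick the $v_x$ uniformly and independently from their blocks, and put $u_x=\pi^{-1}(v_x)$. Each violated edge gives a different mismatched pair, and any given pair is picked with probability at most $4^{-t}$. Taking expectations shows that $\pi$ mismatches at least $4^t(e/2-z)$ pairs.
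\end{proof}

\begin{proof}[Proof of Lemma \ref{equiv}]
Put $K=k+1$. For $S\subseteq X$ with $|S|\le K$, let
$$L(S)=\{F\subseteq E(\Gamma):\partial F\subseteq S,\ |V(F)\setminus S|\le w\}.$$
The sum of two members of $L(S)$ has its boundary in $S$ and touches at most $2w$ vertices outside $S$. By (a) it touches at most $w$ of them. Hence $L(S)$ is a linear space.

Write $b(F)=\sum_{xy\in F}b_{xy}$. Let $A(S)$ be the set of assignments $a=(a_x)_{x\in S}$, with $a_x\in\F_2^t$, that satisfy
$$\sum_{x\in S}\lambda_F(x)\cdot a_x=b(F)\qquad\mbox{for all }F\in L(S).$$
By (b) we have $L(\emptyset)=\{\emptyset\}$, so $A(\emptyset)$ contains the empty assignment.

\begin{claim}\label{ext}
If $|S|<K$, $x\notin S$ and $S'=S\cup\{x\}$, then the restrictions to $S$ of the members of $A(S')$ are exactly the members of $A(S)$.
\end{claim}

\noindent\emph{Proof of the claim.} We first show that
\begin{equation}\label{LS}
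L(S)=\{F\in L(S'):\lambda_F(x)=0\}.
\end{equation}
The left side is clearly contained in the right side. A set $F$ on the right has $\partial F\subseteq S$ and $|V(F)\setminus S|\le w+1\le2w$, so (a) puts it in $L(S)$.

By (\ref{LS}), restrictions of members of $A(S')$ lie in $A(S)$. Conversely, to extend $a\in A(S)$ we need a vector $a_x$ with
$$\lambda_F(x)\cdot a_x=b(F)+\sum_{y\in S}\lambda_F(y)\cdot a_y\qquad\mbox{for all }F\in L(S').$$
Both sides are linear in $F$. So a solution exists provided that the right side vanishes whenever $\lambda_F(x)=0$. This holds by (\ref{LS}), since $a\in A(S)$. The claim follows.

\medskip
Duplicator now maintains the following invariant. If $S$ is the set of blocks of $G_0$ that carry pebbles, there is an $a\in A(S)$ such that each pebble on a vertex $(x,i)$ has its partner on $(x,i+a_x)$. A pebble on an additional isolated vertex has its partner on the same vertex of $G_b$.

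After Spoiler picks up a pair, Duplicator restricts $a$ to the at most $K-1$ blocks that still carry pebbles. For each other block $x$ separately, she chooses an extension $a_x$ using Claim \ref{ext}. She names the bijection $(x,i)\mapsto(x,i+a_x)$, extended by the identity on the additional vertices. The invariant holds after any move of Spoiler.

Finally, suppose that $x,y\in S$ are adjacent in $\Gamma$. Then $\{xy\}\in L(S)$, so $\lambda_{xy}\cdot a_x+\lambda_{yx}\cdot a_y=b_{xy}$. It follows that $(x,i)$ and $(y,j)$ are adjacent in $G_0$ exactly when $(x,i+a_x)$ and $(y,j+a_y)$ are adjacent in $G_b$. All other pebbled pairs are non-edges in both graphs. So Duplicator wins, and Lemma \ref{game} completes the proof.
\end{proof}

\begin{proof}[Proof of Lemma \ref{key}]
Let $\Gamma$ be the random graph $G(m,p)$, and choose all vectors $\lambda_{xy}$ uniformly and independently. Since $pm=\Theta(\log^2n)$ and $m\le n$, with high probability all degrees are $(1+o(1))pm$.

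We next show that (a) holds with high probability. Fix disjoint sets $S,W$ with $|S|\le K$ and $w<|W|\le2w$, so that $\delta K/2<|W|\le\delta K$. Let $E'$ be the set of edges of $\Gamma$ that lie in $S\cup W$ and meet $W$. At most $(1+\delta)K|W|$ pairs are candidates for $E'$, and hence
$$\mathbb{E}|E'|\le(1+\delta)(1-4\delta)t|W|\le(1-3\delta)t|W|.$$
By the Chernoff bound, $|E'|\le(1-2\delta)t|W|$ except with probability at most $\exp(-\delta^2t|W|/2)$. Condition on a graph $\Gamma$ for which this inequality holds.

Suppose that $\partial F\subseteq S$ and $V(F)\setminus S=W$. Then $F'=F\cap E'$ touches every vertex of $W$, and $\lambda_{F'}(x)=0$ for all $x\in W$. For a fixed $F'\subseteq E'$ that touches every vertex of $W$, the vectors $\lambda_{F'}(x)$, $x\in W$, are uniform and independent. They all vanish with probability $2^{-t|W|}$. So a set $F$ as above exists with probability at most $2^{|E'|-t|W|}\le2^{-2\delta t|W|}$.

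The failure probability for the pair $(S,W)$ is therefore $\exp(-\Omega(K\log n))$, where the implied constant depends only on $\delta$ and $\gamma$. Both $S$ and $W$ have size at most $K$, so the number of pairs is at most $(3m/K)^{2K}=\exp(O(K\log\log n))$. The union bound gives (a). Fix a system with property (a) and with the above degrees.

It remains to arrange (b). As in the proof of Lemma \ref{equiv}, property (a) implies that the sets $F$ with $\partial F=\emptyset$ and $|V(F)|\le w$ form a linear space. Let $V_0$ be the union of their vertex sets. A uniformly random member of this space touches each vertex of $V_0$ with probability at least $1/2$. Hence $|V_0|\le2w\le K=o(m)$.

Delete all edges that meet $V_0$. This preserves (a), ensures (b), and removes only $o(pm^2)$ edges.
\end{proof}

\section{Proof of Theorem \ref{t1}}\label{sec:t1}

Lemmas \ref{quot} and \ref{refine} give $D_k(n)\le n^2\log n/(4k)$. If $k\le n^{1-\gamma}$, then $\log(n/k)\ge\gamma\log n$, so the second bound of Lemma \ref{refine} is $(1+o(1))\log(n/k)/k$. Together with $q\le1$, this proves the upper bound.

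For the lower bound, suppose first that $\log n\le k\le n^{1-\gamma}$. Fix $0<\delta<1/10$ and put $K=k+1$. Let $t$ be the largest integer with $2^tK\log n\le n$, and put $m=\lfloor n/2^t\rfloor$. Then
$$t=(1-o(1))\log(n/k),\qquad m2^t=(1-o(1))n,$$
and the hypotheses of Lemma \ref{key} hold. The resulting system has $e=(1-o(1))pm^2/2=\Theta(m\log^2n)$ edges, so $\sqrt{2em\ln n}=o(e)$. By Lemmas \ref{far} and \ref{equiv}, there is a $b$ with $G_0\equiv_kG_b$ and
$$\Delta(G_0,G_b)\ge(1-o(1))\frac{4^tpm^2}{4}=(1-4\delta-o(1))\,\frac{n^2}{4}\cdot\frac{\log(n/k)}{k}.$$
Since $\delta$ is arbitrary, this is the required bound.

If $k<\log n$, then $D_k(n)\ge D_{\lceil\log n\rceil}(n)=(1-o(1))n^2/4$ by the case just proved. \qed

\section{Overview of the Proof of Theorem \ref{t2}}\label{sec:over2}

The reduction has two stages. We first encode a ring as a set whose ordered pairs are colored, in such a way that the colorings of non-isomorphic rings agree almost nowhere. We then blow up this set and replace the colors by random bits.

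The difficulty in the first stage is that two random elements of a ring may have no visible relation to each other. We therefore pair elements with characters. For a ring $R$ of order $N$, let $\hat R$ be the group of homomorphisms from $(R,+)$ to $\mathbb{R}/\mathbb{Z}$. It has $N$ elements, all their values are multiples of $1/N$, and it can be listed in polynomial time by decomposing $(R,+)$ into cyclic groups. If $x\ne0$, a random $\varphi\in\hat R$ satisfies $\varphi(x)=0$ with probability at most $1/2$.

\begin{definition}[The coloring of a ring]
For an integer $r\ge1$, let $V=(R^3)^r\times\hat R^r$. Suppose that the first component of $v\in V$ is $((x_j,y_j,z_j))_{j\le r}$, and that the second component of $w\in V$ is $(\varphi_i)_{i\le r}$. The color of the pair $(v,w)$ is
$$c(v,w)=\big(\varphi_i(x_j),\ \varphi_i(y_j),\ \varphi_i(z_j),\ \varphi_i(x_jy_j+z_j)\big)_{i,j\le r}.$$
If $R'$ is another ring of order $N$, with set $V'$ and coloring $c'$, put
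$$\agr_r(R,R')=\max_{\pi_1,\pi_2}\ \Pr_{v,w\in V}\big[c(v,w)=c'(\pi_1v,\pi_2w)\big],$$
where $\pi_1$ and $\pi_2$ range over all bijections from $V$ to $V'$.
\end{definition}

Both colorings take values in the same set of $N^{4r^2}$ colors. A ring isomorphism $g$ induces a color-preserving bijection, which applies $g$ to the elements and sends each $\varphi$ to $\varphi\circ g^{-1}$. The main technical step is a strong converse.

\begin{theo}\label{t3}
For every $0<\eta<1$ there is an $r_0$ such that the following holds for all $r\ge r_0$. If $R$ and $R'$ are rings of the same order and $\agr_r(R,R')\ge\eta$, then they are isomorphic.
\end{theo}

It is essential that $r_0$ does not depend on $N$, since the size of the encoding is $N^{O(r)}$. The reason is that each element of $R$ has only $O(1/\eta)$ plausible images in $R'$, and $r$ random characters almost always expose any inconsistency among them.

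For the second stage, put $L=|V|=N^{4r}$. For all $1\le\alpha<\beta\le L$, choose an independent uniformly random function $f_{\alpha\beta}$ from the set of colors to $\{0,1\}$. The graph $G_R$ has vertex set $\{1,\dots,L\}\times V$, so it has $n=L^2$ vertices. Each \emph{cell} $\{\alpha\}\times V$ is an independent set. For $\alpha<\beta$, the vertices $(\alpha,v)$ and $(\beta,w)$ are adjacent if and only if $f_{\alpha\beta}(c(v,w))=1$. The graph $G_{R'}$ is defined using the same functions.

\begin{lemma}\label{mask}
If $L$ exceeds a suitable absolute constant, then with probability at least $9/10$,
$$\Delta(G_R,G_{R'})\ge\Big(\frac{1-\agr_r(R,R')}{4}-3L^{-1/4}\Big)n^2.$$
\end{lemma}

\section{Proof of Theorem \ref{t3}}\label{sec:rings}

Put $\delta=1/300$ and $\ell=\lceil4/\eta\rceil$, and let $r$ be so large that
\begin{equation}\label{r0}
(1-\delta)^r<\eta/4\qquad\mbox{and}\qquad2\ell^32^{-r}/\delta<\eta/4.
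\end{equation}
Fix bijections $\pi_1,\pi_2$ with agreement at least $\eta$.

For $w\in V$, let $(\varphi_i)$ and $(\varphi'_i)$ be the second components of $w$ and $\pi_2w$. Define a subgroup of $R\times R'$ by
$$Z_w=\{(x,x'):\varphi_i(x)=\varphi'_i(x')\mbox{ for all }i\le r\}.$$
If $w$ is uniform, then each of the tuples $(\varphi_i)$ and $(\varphi'_i)$ is uniform. Therefore
\begin{equation}\label{axis}
\Pr_w[(x,x')\in Z_w]\le2^{-r}\qquad\mbox{if exact-ly one of $x,x'$ is zero.}
\end{equation}

For $v\in V$, the first components of $v$ and $\pi_1v$ give $4r$ elements of $R\times R'$, namely
$$(x_j,x'_j),\quad(y_j,y'_j),\quad(z_j,z'_j),\quad(x_jy_j+z_j,\ x'_jy'_j+z'_j)\qquad(j\le r).$$
We call them the \emph{pairs of $v$}. The equality $c(v,w)=c'(\pi_1v,\pi_2w)$ says exactly that all pairs of $v$ lie in $Z_w$.

Call an element of $R\times R'$ \emph{popular} if it lies in $Z_w$ with probability at least $\eta/2$. Let $P_w$ be the set of popular elements of $Z_w$. Those $v$ that have an unpopular pair contribute at most $\eta/2$ to the agreement. Hence
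\begin{equation}\label{pop}
\Pr_{v,w}[\mbox{all pairs of $v$ lie in }P_w]\ge\eta/2.
\end{equation}

\begin{claim}\label{list}
Fewer than $\ell$ popular elements have any given first coordinate, and fewer than $\ell$ have any given second coordinate.
\end{claim}

\begin{proof}
Suppose that $\ell$ popular elements share a coordinate. If two of them lie in $Z_w$, then so does their difference, and by (\ref{axis}) this has probability at most $2^{-r}$. So at least one of them lies in $Z_w$ with probability at least $\ell\eta/2-\binom{\ell}{2}2^{-r}>1$, which is impossible.
\end{proof}

Given $w$, we make three definitions.
\begin{itemize}
\item An element $x\in R$ is \emph{ambiguous} if $P_w$ contains some $(x,x')$ and another element that shares a coordinate with it.
\item A pair $(x,y)\in R^2$ is \emph{inconsistent} if $P_w$ contains elements $(x,x')$, $(y,y')$ and $(x+y,u')$ with $u'\ne x'+y'$.
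\item A triple $(x,y,z)\in R^3$ is \emph{covered} if for some $x',y',z'$ the set $P_w$ contains $(x,x')$, $(y,y')$, $(z,z')$ and $(xy+z,x'y'+z')$.
\end{itemize}

\begin{claim}\label{goodw}
There is a $w$ for which at most a $\delta$ fraction of the elements are ambiguous, at most a $\delta$ fraction of the pairs are inconsistent, and at least a $1-\delta$ fraction of the triples are covered.
\end{claim}

\begin{proof}
By Claim \ref{list}, a fixed $x$ has at most $2\ell^2\le\ell^3$ possible witnesses for ambiguity, and a fixed $(x,y)$ has at most $\ell^3$ possible witnesses for inconsistency. Each witness forces a specific element with exactly one zero coordinate into the group $Z_w$. By (\ref{axis}), each of the two expected fractions is thus at most $\ell^32^{-r}$. By Markov's inequality and (\ref{r0}), the first two requirements hold for all $w$ outside a set of measure less than $\eta/4$.

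By (\ref{pop}), for at least an $\eta/4$ fraction of the $w$ we have $\Pr_v[\mbox{all pairs of $v$ lie in }P_w]\ge\eta/4$. Choose such a $w$ that also meets the first two requirements. If all pairs of $v$ lie in $P_w$, then all $r$ triples of $v$ are covered. These triples are uniform and independent, so the fraction $\rho$ of covered triples satisfies $\rho^r\ge\eta/4$. By (\ref{r0}), $\rho\ge1-\delta$.
\end{proof}

Fix $w$ as in Claim \ref{goodw}. Let $U$ be the set of all $x\in R$ that are not ambiguous and occur as a first coordinate in $P_w$. It has density at least $1-2\delta$. For $x\in U$, let $g_0(x)$ be the unique element with $(x,g_0(x))\in P_w$. By the definition of ambiguity, $g_0$ is injective on $U$. Extend it arbitrarily to all of $R$.

If $x,y,x+y\in U$ and $(x,y)$ is not inconsistent, then $g_0(x)+g_0(y)=g_0(x+y)$. So this identity fails with probability at most $7\delta$. By Lemma \ref{blr}, there is an additive map $g:R\to R'$ that agrees with $g_0$ on a set $U'\subseteq U$ of density at least $1-16\delta$.

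The map $g$ is bijective. Indeed, suppose that $g(u)=0$. Since $U'$ has density more than $1/2$, there is an $x$ with $x,x+u\in U'$. Then $g_0(x)=g_0(x+u)$, and so $u=0$.

It remains to show that $g$ is multiplicative. For a random triple $(x,y,z)$, each of $x$, $y$, $z$ and $xy+z$ is uniform in $R$. So with probability at least $1-65\delta>3/4$, the triple is covered and all four elements lie in $U'$. In this case $g(xy+z)=g(x)g(y)+g(z)$. Thus the map
$$T(x,y)=g(xy)-g(x)g(y),$$
which is additive in each argument, vanishes on more than $3/4$ of the pairs.

Suppose that $T$ is not identically zero. Then the $x$ with $T(x,\cdot)\equiv0$ form a proper subgroup. For every other $x$, the $y$ with $T(x,y)=0$ form a proper subgroup. So $T$ is nonzero on at least $1/4$ of the pairs, a contradiction. Hence $g$ is a ring isomorphism. \qed

\section{Proof of Theorem \ref{t2}}\label{sec:t2}

We start with the lemma that removes the colors.

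\begin{proof}[Proof of Lemma \ref{mask}]
A \emph{matched transversal} consists of a permutation $\sigma$ of $\{1,\dots,L\}$ and elements $v_\alpha\in V$, $v'_\alpha\in V'$ for each $\alpha$. It matches the vertex $(\alpha,v_\alpha)$ of $G_R$ with the vertex $(\sigma\alpha,v'_\alpha)$ of $G_{R'}$. There are at most $L^{3L}$ matched transversals.

Fix two of them, $(\sigma,v,v')$ and $(\tau,w,w')$. Let $Y$ be the number of pairs $\alpha<\beta$ for which exactly one of
$$\{(\alpha,v_\alpha),(\beta,w_\beta)\}\in E(G_R),\qquad\{(\sigma\alpha,v'_\alpha),(\tau\beta,w'_\beta)\}\in E(G_{R'})$$
holds. Let $Y_0$ be the number of pairs $\alpha<\beta$ with
$$\sigma\alpha=\alpha,\qquad\tau\beta=\beta,\qquad c(v_\alpha,w_\beta)=c'(v'_\alpha,w'_\beta).$$
Note that $Y_0$ does not depend on the random functions.

At most $2L$ pairs satisfy $\sigma\alpha=\tau\beta$ or $\sigma\alpha=\beta$. Consider any other pair that is not counted by $Y_0$. Its two adjacencies are values of different functions, or of the same function at different colors. So they differ with probability $1/2$.

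Changing one function $f_{\alpha\beta}$ affects one pair in $G_R$ and at most two pairs in $G_{R'}$, so it changes $Y$ by at most $3$. By Lemma \ref{mcd},
\begin{equation}\label{Y}
Y\ge\frac12\Big(\binom L2-Y_0-2L\Big)-L^{7/4}
\end{equation}
except with probability at most $\exp(-4L^{3/2}/9)$. For large $L$, the union bound shows that with probability at least $9/10$, inequality (\ref{Y}) holds for all of the at most $L^{6L}$ pairs of matched transversals. Assume that this is so.

Let $\pi:V(G_R)\to V(G_{R'})$ be a bijection, and let $M(\alpha,\alpha')$ be the fraction of cell $\alpha$ that $\pi$ maps into cell $\alpha'$. The matrix $M$ is doubly stochastic. By Birkhoff's theorem, there is a random permutation $\sigma$ with $\Pr[\sigma\alpha=\alpha']=M(\alpha,\alpha')$. Given $\sigma$, choose $(\alpha,v_\alpha)$ uniformly among the vertices of cell $\alpha$ that are mapped into cell $\sigma\alpha$, and let $(\sigma\alpha,v'_\alpha)$ be its image. This is a random matched transversal in which each $v_\alpha$ is uniform in $V$.

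Take two independent copies of it. Then $L^2\,\mathbb{E}Y$ is the number of mismatched pairs whose vertices lie in different cells.

For each $\alpha$, the equation $\pi(\alpha,v)=(\alpha,v')$ defines a partial injection $v\mapsto v'$. Extend it to a bijection $\pi_\alpha:V\to V'$. If $\alpha<\beta$ is counted by $Y_0$, then $c(v_\alpha,w_\beta)=c'(\pi_\alpha v_\alpha,\pi_\beta w_\beta)$. Since $v_\alpha$ and $w_\beta$ are uniform and independent, $\mathbb{E}Y_0\le\binom L2\agr_r(R,R')$.

Taking expectations in (\ref{Y}), we conclude that $\pi$ mismatches at least
$$L^2\Big(\frac{1-\agr_r(R,R')}{4}L^2-3L^{7/4}\Big)$$
pairs. As $n=L^2$, this is the required bound.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t2}]
Let $\epsilon\ge1/4$. Graphs with different numbers of edges are not isomorphic. If both graphs have $d\binom n2$ edges, a random bijection mismatches $2d(1-d)\binom n2<n^2/4$ pairs on average. So by the promise they are isomorphic.

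Now let $\epsilon<1/4$, and choose $\eta>0$ with $(1-\eta)/4-\eta\ge\epsilon$. Choose $r\ge r_0(\eta)$ so large that Lemma \ref{mask} applies, and $3L^{-1/4}\le\eta$, whenever $L\ge2^{4r}$.

If the rings have different orders, output an edge and a non-edge on two vertices. If both have order $1$, output two equal graphs. Otherwise output $G_R$ and $G_{R'}$. This takes time $N^{O(r^2)}$, which is polynomial since $r$ depends only on $\epsilon$.

If the rings are isomorphic, then applying the induced color-preserving bijection in every cell gives an isomorphism of the graphs. If they are not, then $\agr_r(R,R')<\eta$ by Theorem \ref{t3}. Lemma \ref{mask} then shows that the distance is at least $\epsilon n^2$ with probability at least $9/10$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c2}]
A $d$-dimensional algebra over $\F_p$ is a ring of order $p^d$, and its additive maps are linear. This gives the second statement.

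For the first, we use Baer's correspondence \cite{Baer}. In a group of odd order and class at most two, the operations $x+y=xy[x,y]^{-1/2}$ and $x\circ y=[x,y]$ define a ring. The group product is recovered as $x+y+\frac12(x\circ y)$. So two such groups are isomorphic exactly when their rings are, and the ring tables can be computed from the Cayley table in polynomial time.
\end{proof}

\section{Concluding Remarks and Open Problems}\label{sec:end}

\begin{itemize}
\item Theorem \ref{t1} determines $D_k(n)$ asymptotically for $k\le n^{1-\gamma}$. It would be interesting to find the second-order term near $k=\log n$, and with it the width of the phase transition.

\item Randomness enters Theorem \ref{t2} only through the functions $f_{\alpha\beta}$. An explicit family satisfying (\ref{Y}), even with an error term of $o(L^2)$, would make the reduction deterministic.

\item Our encoding of a ring relies on the characters of its additive group. We do not know a substitute for arbitrary groups. Does the full group isomorphism problem reduce to $\epsilon$-GI?

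\item Theorem \ref{t2} gives the same hardness for all $0<\epsilon<1/4$. Are the problems $\epsilon$-GI in this range all equivalent under polynomial time reductions?
\end{itemize}

\end{document}
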